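\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newcommand{\Ret}{\operatorname{Ret}}
\newcommand{\id}{\operatorname{id}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{convention}[thm]{Convention}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Fixed pairs and square-free solutions]{Fixed pairs of abelian group
actions and Vendramin's counterexamples to a conjecture of Gateva-Ivanova}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Vendramin's theorem that infinitely many finite
square-free involutive nondegenerate solutions of the Yang--Baxter equation
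are not multipermutation solutions. The elements of our solutions are the
pairs $(p,a)$, where $a$ lies in an abelian permutation group and fixes the
point $p$. The Yang--Baxter equation follows from the symmetry of a single
expression. The argument recovers Vendramin's eight-element solution and gives
irretractable square-free solutions of every size at least eight.
\end{abstract}

\maketitle

\section*{Introduction}

Following Drinfeld \cite{D}, a set-theoretic solution of the Yang--Baxter
equation is a bijection $r\colon X\times X\to X\times X$ for which the maps
$r_{12}=r\times\id$ and $r_{23}=\id\times r$ obey the braid relation
\[
  r_{12}r_{23}r_{12}=r_{23}r_{12}r_{23}.
\]
The algebraic study of involutive nondegenerate solutions began with
\cite{ESS} and \cite{GV}. One of its tools is retraction, which identifies the
elements of $X$ that act on $X$ in the same way. Solutions that shrink to a
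point under repeated retraction are called multipermutation solutions. For
square-free solutions, those in which $r$ fixes the diagonal pointwise, the
following was proposed in \cite[2.28(I)]{GI}.

\begin{conjecture*}[Gateva-Ivanova]
Repeated retraction reduces any finite, square-free, involutive and
nondegenerate solution to a point.
\end{conjecture*}

Vendramin \cite{V} proved that there are infinitely many counterexamples. He
found an irretractable square-free solution of size eight and showed that its
square-free extensions are counterexamples too. His solution is defined by a
table of values of a dynamical cocycle, and the cocycle identity, which has
$8^3$ instances, is left to be checked. Bachiller, Ced\'o, Jespers and
Okni\'nski \cite[Theorem 3.3]{BCJO} placed the example in a family of
irretractable solutions. They verify the Yang--Baxter equation in five cases
and irretractability in three. Castelli, Catino and Pinto enlarged this family
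in \cite{CCP1,CCP2}.

In this note we prove Vendramin's result without cocycles and without a case
analysis of the Yang--Baxter equation. For an abelian group $A$ acting on a set
$P$ and a suitable symmetric map $f\colon P\times P\to A$, we use the operation
\[
  (p,a)\cdot(q,b)=(aq,f(p,q)b)
  \quad\text{on}\quad
  \{(p,a)\in P\times A: ap=p\}.
\]
One computation shows that it defines a solution, the condition $ap=p$ is what
allows this solution to be square-free, and $(p,a)$ can be read off from its
action on the pairs $(q,\id)$. A group generated by two disjoint cycles then
gives a counterexample, and Vendramin's comes from $\langle(12),(34)\rangle$.
We quote only Rump's correspondence between solutions and cycle sets and the
existence of the retraction.

The operation itself is not new. For $A$ acting regularly on $P$, Ced\'o and
Okni\'nski define it on all of $P\times A$ and verify it by essentially the
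same symmetry \cite[\S3]{CO2}; a more general criterion appears in
\cite[\S4]{CO1}. Their aim is to build simple indecomposable solutions, which
are not square-free. Our contribution is to take an action with nontrivial
stabilizers and keep only the pairs with $ap=p$. We have not seen this
description of the counterexamples, or its consequence that every size at least
eight occurs for an irretractable one, in the literature.

\medskip
Section~\ref{section:preliminaries} fixes the terminology.
Section~\ref{section:pairs} contains the construction, and
Section~\ref{section:examples} applies it. Lemma~\ref{lem:pairs} and
Theorem~\ref{thm:main} make up the whole proof that there are infinitely many
counterexamples. To cover the statements of \cite{V} in full, we end with
extensions: we show that square-free extensions of counterexamples are
counterexamples, and that every covering is a dynamical extension (the
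statement which \cite{V} calls its main theorem). These two facts are formal,
and we claim no new idea in their proofs.

\section{Preliminaries}
\label{section:preliminaries}

Write $r(x,y)=(\sigma_x(y),\tau_y(x))$. One calls $r$ \emph{involutive} when
$r^2=\id$, \emph{nondegenerate} when all $\sigma_x$ and $\tau_x$ are
permutations of $X$, and \emph{square-free} when $r$ fixes every pair $(x,x)$.

\begin{convention}
All sets and groups are finite. A \emph{solution} is always set-theoretic,
involutive and nondegenerate.
\end{convention}

A \emph{cycle set} is a nonempty set $X$ with a product whose left
multiplications $\varphi_x\colon y\mapsto x\cdot y$ are permutations and which
satisfies the identity
\begin{equation}
  \label{eq:cycle}
  (x\cdot y)\cdot(x\cdot z)=(y\cdot x)\cdot(y\cdot z).
\end{equation}
Homomorphisms are the maps preserving the product. By
\cite[Propositions 1 and 2, Theorem 2]{R}, the formula
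\begin{equation}
  \label{eq:rump}
  r(x,y)=\bigl(\varphi_x^{-1}(y),\,\varphi_x^{-1}(y)\cdot x\bigr)
\end{equation}
gives a bijection between the cycle set structures and the solutions on a
finite set $X$. We use the same adjectives for both. Thus $X$ is square-free
exactly when $x\cdot x=x$ for all $x$.

The relation $\varphi_x=\varphi_y$, that is, $\sigma_x=\sigma_y$, is a
congruence on $X$, and the quotient is a cycle set $\Ret X$, the
\emph{retraction} of $X$; see \cite{ESS,R}. One calls $X$
\emph{multipermutation} if $|\Ret^kX|=1$ for some $k$, and \emph{irretractable}
if $x\mapsto\varphi_x$ is injective. An irretractable cycle set is isomorphic
to all its iterated retractions, so it is not multipermutation unless it is a
point.

\section{Cycle sets of fixed pairs}
\label{section:pairs}

Let $A$ be an abelian group acting on a nonempty set $P$. We write $A$
multiplicatively, with neutral element $\id$.

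\begin{defn}
A \emph{fixed pair} is a pair $(p,a)\in P\times A$ with $ap=p$.
\end{defn}

\begin{lem}
\label{lem:pairs}
Let $f\colon P\times P\to A$ satisfy
\begin{equation}
  \label{eq:f}
  f(p,q)=f(q,p)=f(ap,aq),\qquad f(p,q)\,q=q
\end{equation}
for all $p,q\in P$ and $a\in A$. Then the fixed pairs form a cycle set under
\begin{equation}
  \label{eq:product}
  (p,a)\cdot(q,b)=(aq,f(p,q)b).
\end{equation}
It is square-free if $f(p,p)=\id$ for all $p\in P$.
\end{lem}

\begin{proof}
Let $x=(p,a)$, $y=(q,b)$ and $z=(w,c)$ be fixed pairs. The element $f(p,q)b$
fixes $q$ and commutes with $a$, so it fixes $aq$. Hence $x\cdot y$ is a fixed
pair. From $x$ and $x\cdot y$ one recovers first $q$ and then $b$, so
$\varphi_x$ is injective and therefore a permutation. Next,
\begin{align*}
  (x\cdot y)\cdot(x\cdot z)
  &=(aq,f(p,q)b)\cdot(aw,f(p,w)c)\\
  &=\bigl(f(p,q)\,ab\,w,\ f(p,w)f(q,w)\,c\bigr),
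\end{align*}
which does not change when $(p,a)$ and $(q,b)$ are exchanged. This is
\eqref{eq:cycle}. Finally, $x\cdot x=(p,f(p,p)a)$, because $ap=p$.
\end{proof}

\section{Examples}
\label{section:examples}

\subsection{Counterexamples to the conjecture}

We apply the lemma to a group generated by two disjoint cycles.

\begin{thm}
\label{thm:main}
For every $n\geq2$ there is an irretractable square-free solution $X_n$ of size
$4n$. In particular, the Gateva-Ivanova conjecture has infinitely many
pairwise nonisomorphic counterexamples.
\end{thm}

\begin{proof}
Let $A$ be generated by the permutations $u=(1\,2)$ and $v=(3\,\cdots\,n+2)$ of
$P=\{1,\dots,n+2\}$. Its orbits are $U=\{1,2\}$ and $V=\{3,\dots,n+2\}$, and its
set of fixed pairs
\[
  X_n=(U\times\langle v\rangle)\cup(V\times\langle u\rangle)
\]
has $4n$ elements. Put
\[
  f(p,q)=\begin{cases}
    v & \text{if $p,q$ are distinct points of $U$},\\
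    u & \text{if $p,q$ are distinct points of $V$},\\
    \id & \text{otherwise}.
  \end{cases}
\]
Then \eqref{eq:f} holds: the definition is symmetric, $A$ preserves $U$ and $V$,
$v$ fixes $U$ pointwise, and $u$ fixes $V$ pointwise. By
Lemma~\ref{lem:pairs}, $X_n$ is a square-free cycle set.

It remains to recover $x=(p,a)$ from $\varphi_x$. For every $q\in P$,
\begin{equation}
  \label{eq:read}
  \varphi_x(q,\id)=(aq,f(p,q)).
\end{equation}
The first coordinates give the permutation $a$. The second coordinates give
the set $\{q:f(p,q)\neq\id\}$, which is the orbit of $p$ with $p$ removed. Being
nonempty, this set determines the orbit, and hence the missing point $p$.
\end{proof}

\begin{example}
The solution $X_2$ is the one found by Vendramin. Here $u=(12)$ and $v=(34)$.
Number the fixed pairs as
\begin{align*}
  x_1&=(1,\id), & x_3&=(1,v), & x_5&=(2,\id), & x_7&=(2,v),\\
  x_2&=(3,\id), & x_4&=(3,u), & x_6&=(4,\id), & x_8&=(4,u).
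\end{align*}
Writing $i$ for $x_i$, formula \eqref{eq:product} gives
\begin{align*}
  \varphi_1&=(57), & \varphi_3&=(26)(48)(57), &
  \varphi_5&=(13), & \varphi_7&=(13)(26)(48),\\
  \varphi_2&=(68), & \varphi_4&=(15)(37)(68), &
  \varphi_6&=(24), & \varphi_8&=(15)(24)(37).
\end{align*}
In a square-free cycle set, \eqref{eq:cycle} with $z=x$ reads
$(x\cdot y)\cdot x=y\cdot x$. As the permutations above are involutions,
\eqref{eq:rump} becomes $r(x,y)=(\varphi_x(y),\varphi_y(x))$. This is the
solution displayed in the introduction of \cite{V}.
\end{example}

Adding one point to $P$ yields the remaining sizes. This is an instance of the
one-sided extensions of \cite{ESS}, which were used in \cite{CCP2} to obtain
irretractable examples of size nine, among others.

\begin{cor}
For every $N\geq8$ there is an irretractable square-free solution of size $N$.
\end{cor}

\begin{proof}
Write $N=4n+k$ with $n\geq2$ and $0\leq k\leq3$. In the proof of
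Theorem~\ref{thm:main}, add to $P$ a point $0$ fixed by $A$, and let $f$ take the
value $\id$ whenever one of its arguments is $0$. Lemma~\ref{lem:pairs} still
applies. The $2n$ new fixed pairs $(0,b)$, $b\in A$, are fixed by every
$\varphi_x$, so discarding all but $k$ of them leaves a square-free cycle set of
size $N$. Formula \eqref{eq:read} for $q\in U\cup V$ determines $(p,a)$ as
before, the set $\{q:f(p,q)\neq\id\}$ being empty exactly when $p=0$.
\end{proof}

\begin{rem}
According to the computer enumeration reported in \cite[\S1]{BCJO}, no
counterexample has fewer than eight elements. The device of telling points
apart by a function that is trivial on the diagonal and constant off it, used
here on each orbit, also occurs in \cite[\S10]{LV}.
\end{rem}

\subsection{Dynamical extensions}

The infinite family of \cite{V} consists of extensions of $X_2$. A
\emph{dynamical cocycle} of a cycle set $Y$ with values in a nonempty set $S$ is
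a family of permutations $\alpha_{x,y}(s,-)$ of $S$, indexed by $x,y\in Y$ and
$s\in S$, which satisfies the identity
\begin{equation}
  \label{eq:cocycle}
  \alpha_{x\cdot y,x\cdot z}\bigl(\alpha_{x,y}(s,t),\alpha_{x,z}(s,w)\bigr)
  =\alpha_{y\cdot x,y\cdot z}\bigl(\alpha_{y,x}(t,s),\alpha_{y,z}(t,w)\bigr).
\end{equation}
The \emph{dynamical extension} $S\times_\alpha Y$ is the set $S\times Y$ with
\begin{equation}
  \label{eq:extension}
  (s,x)\cdot(t,y)=(\alpha_{x,y}(s,t),x\cdot y).
\end{equation}
For any product of this form, the first coordinate of \eqref{eq:cycle} at
$(s,x)$, $(t,y)$, $(w,z)$ is \eqref{eq:cocycle}, and the second is
\eqref{eq:cycle} in $Y$. So $S\times_\alpha Y$ is a cycle set, and it maps
homomorphically onto $Y$.

\begin{pro}[Vendramin]
Let $\pi\colon Z\to Y$ be a covering, that is, a surjective homomorphism of
cycle sets whose fibers have equal size. Then $Z$ is isomorphic to a dynamical
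extension of $Y$.
\end{pro}

\begin{proof}
Label every fiber by the same set $S$, so that $Z=S\times Y$ and $\pi$ is the
projection. Since $\pi$ is a homomorphism, the product of $Z$ has the form
\eqref{eq:extension}. Each $\alpha_{x,y}(s,-)$ is injective because
$\varphi_{(s,x)}$ is, and so is a permutation. The identity \eqref{eq:cycle}
in $Z$ gives \eqref{eq:cocycle}.
\end{proof}

The first assertion below is \cite[Lemma 4]{CJO}, and the second is its
application in \cite{V}.

\begin{lem}
Let $\pi\colon Z\to Y$ be a surjective homomorphism of cycle sets. If $Y$ is not
multipermutation, then neither is $Z$. In particular, if $Y$ is a counterexample
to the conjecture, such as $X_n$, then so is every dynamical extension
$S\times_\alpha Y$ with $\alpha_{y,y}(s,s)=s$ for all $y\in Y$ and $s\in S$.
\end{lem}

\begin{proof}
Since $\pi\varphi_z=\varphi_{\pi(z)}\pi$ and $\pi$ is onto,
$\varphi_z=\varphi_{z'}$ implies $\varphi_{\pi(z)}=\varphi_{\pi(z')}$. Thus $\pi$
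induces a surjective homomorphism $\Ret Z\to\Ret Y$, and by induction
$|\Ret^kZ|\geq|\Ret^kY|>1$ for all $k$. When $Y$ is square-free, the condition
on $\alpha$ says that \eqref{eq:extension} is square-free.
\end{proof}

\end{document}
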